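\documentclass[12pt]{amsart}
\usepackage[text={425pt,650pt},centering]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hb}{\overline H}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{quest}{Question}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of rigidity in homogenization]{A Short Proof of a Rigidity Theorem in Periodic Homogenization of Hamilton-Jacobi Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Hb$ be the effective Hamiltonian of $H(p)+V(x)$, where $H$ is continuous and coercive and $V$ is continuous and periodic. Luo, Tran and Yu proved that $V\equiv0$ if $\Hb$ and $H$ have the same minimum and agree at one point where $DH$ is irrational. We prove this theorem by inserting one trigonometric polynomial into the cell problem. The same test function recovers the mean of $V$ and, for quadratic $H$, its $L^2$ norm, without the smoothness and decay assumptions used before.
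\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the inverse problem}

Write $\T^n=\R^n/\Z^n$. Throughout, $V\in C(\T^n)$, and $H\in C(\R^n)$ is coercive, that is, $H(p)\to+\infty$ as $|p|\to\infty$. By a theorem of Lions, Papanicolaou and Varadhan \cite{LPV} (see also \cite[Chapter 4]{T}), to each $p\in\R^n$ there corresponds exactly one number $\Hb(p)$ for which the cell problem
\begin{equation}\label{cell}
H(p+Dv)+V(x)=\Hb(p)\quad\text{in }\T^n
\end{equation}
admits a viscosity solution $v\in C(\T^n)$. The function $\Hb$ is the effective Hamiltonian: as $\ep\to0$, the equation $u_t+H(Du)+V(x/\ep)=0$ homogenizes to $u_t+\Hb(Du)=0$. When there are two potentials $V_1,V_2$, we write $\Hb_1,\Hb_2$.

Luo, Tran and Yu \cite{LTY} began the study of the following problem.

\begin{quest}
With $H$ known, which features of $V$ can be read off from $\Hb$?
\end{quest}

Their first main theorem identifies the zero potential, with no convexity assumption on $H$. Later, Tran and Yu \cite{TY} answered the question for quadratic $H$ and potentials with at most three Fourier modes, and Jing, Tran and Yu \cite{JTY} treated a version arising in combustion. For related rigidity results on geodesic flows, see Florio, Leguil and Sorrentino \cite{FLS}. Our purpose is to give an elementary proof of that first theorem.

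\subsection{Main Results}

\subsubsection{Dimension $n\ge1$}

A vector $Q\in\R^n$ is \emph{irrational} if $Q\cdot k\ne0$ for every $k\in\Z^n\setminus\{0\}$. The following is \cite[Theorem 1.1]{LTY}, with the same hypotheses and conclusion.

\begin{theo}\label{main}
Let $H$ be differentiable at a point $p_0$, and let $DH(p_0)$ be irrational. Then
\[
\Hb(p_0)=H(p_0)\quad\text{and}\quad\min_{\R^n}\Hb=\min_{\R^n}H\qquad\Rightarrow\qquad V\equiv0.
\]
In particular, $\Hb\equiv H$ implies $V\equiv0$.
\end{theo}

The only earlier proof known to us is that of \cite{LTY}. It passes to the Cauchy problem with data $p_0\cdot x$ and majorizes $H$ by a convex Hamiltonian touching it at $p_0$. The optimal control formula and the density of the irrational flow then separate the solution from the affine one at some time $T$. The gap is iterated by the comparison principle, and $\Hb(p_0)$ is computed as a large time limit.

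Our proof uses none of these steps. It needs only the definition of a viscosity solution of \eqref{cell} and the Weierstrass approximation theorem. The key observation is that a nonpositive potential satisfies $V\le\ep V$ for $0<\ep\le1$. Hence a first order perturbation argument applies, however large $V$ is.

The perturbation argument itself is classical. Solving $Q\cdot D\phi=\int V-V$ by Fourier series is the first step of the averaging method \cite{AKN}; see Gomes \cite{G} for viscosity solutions. For smooth $V$ and Diophantine $Q$, the exact solution serves as a test function in the proof of \cite[Theorem 1.2]{LTY}. We solve the equation only approximately, by passing to trigonometric polynomials as in Weyl's proof of equidistribution.

The same test function also gives the other first order theorem of \cite{LTY} in general dimension, in a stronger form. Call $k\in\Z^n$ \emph{primitive} if its entries have greatest common divisor $1$. For such $k$, choose $z\in\Z^n$ with $k\cdot z=1$ and define $V^k\in C(\T)$ by
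\[
V^k(t)=\int_{G_k}V(tz+y)\,dy,\qquad G_k=\{y\in\T^n:\ k\cdot y\in\Z\},
\]
where $dy$ is the Haar probability measure of the group $G_k$. Two functions $U_1,U_2\in C(\T)$ have the \emph{same distribution} if $\int_\T f(U_1)=\int_\T f(U_2)$ for all $f\in C(\R)$.

\begin{theo}\label{high}
Let $V,V_1,V_2\in C(\T^n)$.
\begin{itemize}
\item[(1)] Let $H\in C^2(\R^n)$ be superlinear with bounded Hessian. If $Q$ is irrational and $DH(p_\lambda)=\lambda Q$, then
\[
\lim_{\lambda\to+\infty}\big(\Hb(p_\lambda)-H(p_\lambda)\big)=\int_{\T^n}V\,dx.
\]
In particular, $\Hb$ determines the mean of $V$.
\item[(2)] Let $H(p)=\frac12|p|^2$ and let $Q$ be irrational. Then, as $\lambda\to+\infty$,
\[
\Hb(\lambda Q)-\tfrac12\lambda^2|Q|^2\to\int_{\T^n}V\,dx
\quad\text{and}\quad
\max_{q\in\partial\Hb(\lambda Q)}\big|\lambda^2|Q|^2-q\cdot\lambda Q\big|\to0.
\]
\item[(3)] Let $H(p)=\frac12|p|^2$ and $\Hb_1\equiv\Hb_2$. Then $V_1^k$ and $V_2^k$ have the same distribution for every primitive $k$, and
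\[
\int_{\T^n}V_1^2\,dx=\int_{\T^n}V_2^2\,dx.
\]
\end{itemize}
\end{theo}

\begin{rmk}
Theorem 1.2 of \cite{LTY} is stated for smooth potentials. There, part {\rm(1)} requires a Diophantine $Q$, part {\rm(2)} is proved with Mather measures, and the equality of $L^2$ norms requires $\sum_k|\widehat V_i(k)|^2e^{|k|^{n+\tau}}<\infty$ for some $\tau>0$.

The reduction to the potentials $V^k$ is the analogue of one made by Eskin, Ralston and Trubowitz \cite{ERT} for Schr\"odinger operators. Directions $Q$ close to $k^\perp$ are used in \cite[Section 3]{TY} for potentials with three modes. We do not settle the conjecture of \cite{LTY} that $\Hb$ determines the distribution of $V$ itself when $n\ge2$.
\end{rmk}

\subsubsection{One dimensional case}

The last step in the proof of Theorem \ref{high} is a moment argument, which also yields \cite[Theorem 1.3(2)]{LTY}.

\begin{defin}[\cite{LTY}]
Let $n=1$. The Hamiltonian $H$ is \emph{strongly superlinear} if it is smooth and strictly increasing on some half-line $[b,+\infty)$, and its inverse $\psi$ there satisfies
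\begin{equation}\label{slow}
\lim_{t\to+\infty}\frac{\psi^{(j+1)}(t)}{\psi^{(j)}(t)}=0\quad\text{for all }j\ge0.
\end{equation}
\end{defin}

It is understood in \eqref{slow} that each quotient is defined for large $t$.

\begin{theo}\label{oned}
Let $n=1$ and let $H$ be strongly superlinear. If $\Hb_1\equiv\Hb_2$, then $V_1$ and $V_2$ have the same distribution.
\end{theo}

\noindent{\bf Outline of the paper.} Section 2 contains the whole proof of Theorem \ref{main}. Sections 3 and 4 prove Theorems \ref{high} and \ref{oned}, and are not needed for it. No result of \cite{LTY} is used.

\section{Rigidity in the general dimensional case}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Put $Q=DH(p_0)$ and $a=\int_{\T^n}V\,dx$. Since $\min\Hb=\min H$, Lemma \ref{bounds}(ii) below gives $V\le0$. Suppose that $V\not\equiv0$, so that $a<0$.

Let $\delta>0$. As $V-a$ has mean zero, the Weierstrass theorem provides a real trigonometric polynomial $\sum_{k\ne0}c_ke^{2\pi ik\cdot x}$ within $\delta$ of $V-a$ in the uniform norm. Because $Q$ is irrational, we may define the real trigonometric polynomial
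\[
\phi(x)=-\sum_{k\ne0}\frac{c_k}{2\pi i\,k\cdot Q}\,e^{2\pi ik\cdot x}.
\]
It satisfies
\begin{equation}\label{approx}
|Q\cdot D\phi+V-a|\le\delta\quad\text{in }\T^n.
\end{equation}
Fix $\delta=|a|/2$. For $0<\ep\le1$ we have $V\le\ep V$. Since $H$ is differentiable at $p_0$ and $D\phi$ is bounded, it follows that, uniformly in $x$ as $\ep\to0$,
\begin{align*}
H(p_0+\ep D\phi)+V&\le H(p_0)+\ep\,(Q\cdot D\phi+V)+o(\ep)\\
&\le H(p_0)+\frac{\ep a}{2}+o(\ep).
\end{align*}
For small $\ep$, Lemma \ref{bounds}(i) applied to $\ep\phi$ gives $\Hb(p_0)<H(p_0)$, a contradiction.
\end{proof}

The two bounds used above are standard, and follow directly from the definition of a viscosity solution.

\begin{lem}\label{bounds}
For all $p\in\R^n$ and $\phi\in C^1(\T^n)$,
\begin{itemize}
\item[(i)] $\displaystyle\min_{\T^n}\big(H(p+D\phi)+V\big)\le\Hb(p)\le\max_{\T^n}\big(H(p+D\phi)+V\big)$;
\item[(ii)] $\displaystyle\Hb(p)\ge\min_{\R^n}H+\max_{\T^n}V$.
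\end{itemize}
\end{lem}

\begin{proof}
Let $v$ solve \eqref{cell}. Then $H(p+D\phi)+V\le\Hb(p)$ at a maximum point of $v-\phi$, and the reverse inequality holds at a minimum point. This is (i).

For (ii), fix $y\in\R^n$. As $v$ is bounded, $v(x)-j|x-y|^2$ has a maximum point $x_j\in\R^n$, and $x_j\to y$ as $j\to\infty$. Therefore
\[
\Hb(p)\ge H\big(p+2j(x_j-y)\big)+V(x_j)\ge\min_{\R^n}H+V(x_j).
\]
Let $j\to\infty$ and maximize over $y$.
\end{proof}

\begin{rmk}
The proof uses only the inequalities $\min\Hb\le\min H$ and $\Hb(p_0)\ge H(p_0)$. Differentiability can also be weakened: it is enough that $H(p_0+q)\le H(p_0)+Q\cdot q+o(|q|)$ as $q\to0$, for some irrational $Q$. Irrationality cannot be dropped; see \cite[Remark 2.1]{LTY}.
\end{rmk}

\section{The effective Hamiltonian at high energy}

We keep the notation $a=\int_{\T^n}V\,dx$. The construction of $\phi$ in \eqref{approx} works for every $V\in C(\T^n)$, every irrational $Q$ and every $\delta>0$.

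\begin{proof}[{\bf Proof of Theorem \ref{high} (Part 1)}]
A point $p_\lambda$ exists, since $H(p)-\lambda Q\cdot p$ has a minimum. Take $\phi$ as in \eqref{approx}. As $D^2H$ is bounded,
\[
H(p_\lambda+\lambda^{-1}D\phi)+V=H(p_\lambda)+Q\cdot D\phi+V+O(\lambda^{-2}).
\]
By Lemma \ref{bounds}(i), $\limsup_{\lambda\to+\infty}|\Hb(p_\lambda)-H(p_\lambda)-a|\le\delta$. Let $\delta\to0$.
\end{proof}

\begin{rmk}
If the term $-d\Delta v$, with $d>0$, is added to \eqref{cell}, the computation above acquires only the term $-d\lambda^{-1}\Delta\phi=O(\lambda^{-1})$. So the same proof gives the viscous formula of \cite[Theorem 1.6(1)]{LTY} for every irrational $Q$.
\end{rmk}

\begin{proof}[{\bf Proof of Theorem \ref{high} (Part 2)}]
The first limit is Part 1 with $p_\lambda=\lambda Q$. We deduce the second from convexity in the size of the potential.

Let $F(p,\ep)$ be the effective Hamiltonian of $\frac12|p|^2+\ep V$. We recall the inf-max formula (see \cite{CIPP,T})
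\[
F(p,\ep)=\inf_{\phi\in C^1(\T^n)}\max_{\T^n}\big(\tfrac12|p+D\phi|^2+\ep V\big).
\]
Here ``$\le$'' is Lemma \ref{bounds}(i). For ``$\ge$'', note that a solution of the cell problem is Lipschitz by coercivity and solves the equation almost everywhere; mollify it and use Jensen's inequality. The maximum is jointly convex in $(p,\ep,\phi)$, so $F$ is convex.

Put $f(\ep)=F(Q,\ep)$ and $h(\lambda)=\Hb(\lambda Q)$. Dividing \eqref{cell} by $\lambda^2$ shows that $h(\lambda)=\lambda^2f(\lambda^{-2})$. Thus the first limit says that $f(\ep)=f(0)+a\ep+o(\ep)$ as $\ep\to0^+$. By convexity, the one-sided derivatives of $f$ satisfy
\[
\frac{f(\ep)-f(0)}{\ep}\le f'_-(\ep)\le f'_+(\ep)\le\frac{f(2\ep)-f(\ep)}{\ep},
\]
so both tend to $a$. Consequently,
\[
\lambda h'_\pm(\lambda)=2h(\lambda)-2f'_\mp(\lambda^{-2})=\lambda^2|Q|^2+o(1).
\]
This finishes the proof, because $h'_-(\lambda)\le q\cdot Q\le h'_+(\lambda)$ for every $q\in\partial\Hb(\lambda Q)$.
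\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{high} (Part 3)}]
Fix a primitive $k$ and put $e=k/|k|$. Choose $Q\in k^\perp$ with $Q\cdot m\ne0$ for all $m\in\Z^n\setminus\Z k$. This is possible because each such $m$ excludes only a proper subspace of $k^\perp$. (If $n=1$, take $Q=0$.)

\medskip
\noindent{\bf Step 1:} We find the analogue of \eqref{approx} for this $Q$. For $V\in C(\T^n)$, set
\[
AV(x)=\int_{G_k}V(x+y)\,dy=V^k(k\cdot x).
\]
The operator $A$ does not increase the uniform norm, and it fixes $e^{2\pi im\cdot x}$ when $m\in\Z k$. It annihilates the other exponentials, since they are nonconstant on the line $\R Q\subset G_k$. Approximate $V$ within $\delta/2$ by a real trigonometric polynomial $W$, and solve $Q\cdot D\phi=AW-W$ term by term. Then
\begin{equation}\label{approx2}
|Q\cdot D\phi+V-AV|\le\delta\quad\text{in }\T^n.
\end{equation}

\noindent{\bf Step 2:} For $E>\max V$, put $s(E)=\int_0^1\sqrt{2(E-V^k(t))}\,dt$. We claim that
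\begin{equation}\label{limit}
\lim_{\lambda\to+\infty}\Big(\Hb\big(\lambda Q+s(E)e\big)-\tfrac12\lambda^2|Q|^2\Big)=E.
\end{equation}
Take $g\in C^1(\T)$ with $g'=\sqrt{2(E-V^k)}-s(E)$, and let $w(x)=g(k\cdot x)/|k|$. The vector $s(E)e+Dw=\sqrt{2(E-AV)}\,e$ is orthogonal to $Q$. Hence
\begin{multline*}
\tfrac12\big|\lambda Q+s(E)e+Dw+\lambda^{-1}D\phi\big|^2+V\\
=\tfrac12\lambda^2|Q|^2+E+(Q\cdot D\phi+V-AV)+O(\lambda^{-1}).
\end{multline*}
Apply Lemma \ref{bounds}(i) to $w+\lambda^{-1}\phi$ and use \eqref{approx2}. Sending $\lambda\to+\infty$ and then $\delta\to0$ gives \eqref{limit}.

\medskip
\noindent{\bf Step 3:} Let $s_1,s_2$ correspond to $V_1,V_2$. Both functions are continuous and tend to $+\infty$. So for each large $E$ there is $E'>\max V_2$ with $s_1(E)=s_2(E')$. Since $\Hb_1\equiv\Hb_2$, \eqref{limit} forces $E'=E$. Thus $s_1(E)=s_2(E)$ for all large $E$. Lemma \ref{moments} below, with $\psi(t)=\sqrt{2t}$, shows that $V_1^k$ and $V_2^k$ have the same distribution.

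Finally, by Step 1 the Fourier coefficients of $V^k$ are $\widehat V(jk)$, $j\in\Z$. In particular, $V^k$ has mean $a$. Let $\mathcal P$ contain one vector from each pair $\pm k$ of primitive vectors. Every nonzero integer vector is a multiple of exactly one element of $\mathcal P$, so Parseval's identity gives
\[
\int_{\T^n}V^2\,dx=a^2+\sum_{k\in\mathcal P}\int_\T(V^k-a)^2\,dt.
\]
Each term on the right is the same for $V_1$ and $V_2$.
\end{proof}

\begin{lem}\label{moments}
Let $\psi$ be smooth near $+\infty$ and satisfy \eqref{slow}. If $U_1,U_2\in C(\T)$ and
\[
\int_\T\psi(E-U_1)\,dt=\int_\T\psi(E-U_2)\,dt\quad\text{for all large }E,
\]
then $U_1$ and $U_2$ have the same distribution.
\end{lem}

\begin{proof}
By the Weierstrass theorem, it suffices to show that all the numbers $\mu_j=\int_\T\big((U_1)^j-(U_2)^j\big)\,dt$ vanish. Otherwise, let $j\ge1$ be least with $\mu_j\ne0$, and choose $M$ with $|U_1|,|U_2|\le M$. Taylor's formula at $E$ gives
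\[
0=\frac{(-1)^j\mu_j}{j!}\,\psi^{(j)}(E)+O\Big(\max_{|t|\le M}|\psi^{(j+1)}(E+t)|\Big).
\]
By \eqref{slow}, $(\log|\psi^{(j)}|)'\to0$ at $+\infty$. Hence $|\psi^{(j)}(E+t)|\le2|\psi^{(j)}(E)|$ for $|t|\le M$ and large $E$. Using \eqref{slow} again, we see that the remainder is $o(|\psi^{(j)}(E)|)$. Dividing by $\psi^{(j)}(E)$ and letting $E\to+\infty$ yields $\mu_j=0$, a contradiction.
\end{proof}

\section{The one dimensional case}

\begin{proof}[{\bf Proof of Theorem \ref{oned}}]
For $E>H(b)+\max V_i$, put $s_i(E)=\int_\T\psi(E-V_i)\,dt$. A function $g_i\in C^1(\T)$ with $g_i'=\psi(E-V_i)-s_i(E)$ satisfies $H(s_i(E)+g_i')+V_i=E$. Therefore $\Hb_i(s_i(E))=E$.

The functions $s_i$ are continuous and tend to $+\infty$. So for each large $E$ we have $s_1(E)=s_2(E')$ for some $E'>H(b)+\max V_2$, and $\Hb_1\equiv\Hb_2$ gives $E'=E$. Lemma \ref{moments} completes the proof.
\end{proof}

\end{document}
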